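\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[a4paper,margin=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathsf E}
\newcommand{\dA}{\,\mathrm{dA}}
\newcommand{\db}{\bar\partial}
\newcommand{\cj}{\overline}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Bergman polynomials on quasidisks]{Sharp bounds and boundary asymptotics of Bergman polynomials for quasidisks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the size of the Bergman polynomials $p_n$ of an arbitrary quasidisk $D$. If $\phi$ is the exterior conformal map, then $|p_n|$ is comparable to $\sqrt n\,|\phi'||\phi|^n$ outside a level curve $|\phi|=1+C/n$, which therefore encloses all the zeros. On $\cj D$ we obtain a Steklov-type bound that is sharp near every boundary point. We then prove that Carleman's strong asymptotic formula holds almost everywhere on the boundary of every rectifiable quasidisk, and in particular of every Lipschitz Jordan domain. In modulus, the formula holds on any quasicircle at each point where $\phi$ has a finite nonzero angular derivative.
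\end{abstract}

\maketitle

\section{Introduction}

\subsection{Bergman polynomials near a non-smooth boundary}
Let $L$ be a Jordan curve with interior $D$, and put $\mathrm{dA}=\pi^{-1}dx\,dy$. The Bergman polynomials of $D$ are the polynomials $p_n(z)=\lambda_nz^n+\cdots$, $\lambda_n>0$, that are orthonormal in $L^2(D,\mathrm{dA})$. We write $\D(z,r)$ for an open disk, $\D$ for the unit disk, $\T$ for the unit circle, and $\Delta=\cj\C\setminus\cj\D$. Let $\phi$ map $\Omega=\cj\C\setminus\cj D$ conformally onto $\Delta$, with $\phi(\infty)=\infty$ and $\phi'(\infty)>0$, and let $\psi=\phi^{-1}$. Throughout the paper,
\[
N:=n+1,\qquad L_r:=\{\psi(w):|w|=r\},\qquad d_N(z):=\dist(z,L_{1+1/N}).
\]

For analytic $L$, Carleman \cite{Car} proved that
\begin{equation}\label{carleman}
p_n(z)=\sqrt N\,\phi'(z)\phi(z)^n\,(1+o(1)),\qquad n\to\infty,
\end{equation}
on a neighborhood of $\cj\Omega$. On compact subsets of $\Omega$, the formula has been extended to piecewise analytic curves without cusps by Stylianopoulos \cite{St13}, and to quasicircles whose Grunsky matrix has polynomially decaying column norms by Beckermann and Stylianopoulos \cite{BS}.

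Much less is known on $L$, near which the mass of $p_n$ is concentrated. The usual proofs estimate an error in $L^2$, and passing to a boundary point costs a factor $\sqrt n$. Accordingly, Suetin \cite{Su74} obtains \eqref{carleman} on $L$ for curves of class $C^{1,\alpha}$ with $\alpha>1/2$. The same threshold appears in the recent weighted expansions of H\"ubner \cite{Hu}. Our starting point is the following result, which allows corners of a special kind.

\begin{theorem}[Mi\~na-D\'iaz, Wennman \cite{MW}]\label{thm:MW}
If a conformal map of $D$ onto $\D$ is analytic on $\cj D$, then \eqref{carleman} holds near every point of $L$ that is not a corner.
\end{theorem}

Our aim is to describe $p_n$ on and near $L$ with no analytic continuation and no smoothness at all.

\begin{definition}
The domain $D$ is a \emph{quasidisk}, and $L$ is a \emph{quasicircle}, if $\psi$ extends to a quasiconformal homeomorphism of $\C$.
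\end{definition}

Lipschitz and chord-arc curves are quasicircles, and so are fractals such as the Koch snowflake.

\begin{theorem}\label{thm:size}
For every quasidisk $D$ there are constants $C$ and $R_0$ such that the following hold for all $n\ge0$.
\begin{enumerate}
\item[(i)] If $z\in\Omega$ and $|\phi(z)|\ge1+R_0/N$, then
\[
\frac1C\le\frac{|p_n(z)|}{\sqrt N\,|\phi'(z)||\phi(z)|^n}\le C .
\]
In particular, all zeros of $p_n$ lie inside $L_{1+R_0/N}$.
\item[(ii)] If $z\in\cj D$, then
\[
|p_n(z)|\le\frac{C}{\sqrt N\,d_N(z)} .
\]
\item[(iii)] For every $\zeta\in L$ there is $z\in L$ with $|z-\zeta|\le d_N(\zeta)$ and
\[
|p_n(z)|\ge\frac1{C\sqrt N\,d_N(\zeta)} .
\]
\end{enumerate}
\end{theorem}

Growth estimates for quasidisks have been studied by Abdullayev \cite{Ab}, and boundary estimates for piecewise analytic curves by Stylianopoulos \cite{St16}. On a general quasicircle, $\sum_{k\le n}|p_k|^2$ is comparable to $d_N^{-2}$ (Andrievskii \cite{An}), which gives $|p_n|\le C/d_N$. Part (ii) gains the full factor $\sqrt N$ over this bound. With (iii) and \eqref{koebe} below, it yields the exact order of growth
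\[
\max_{\cj D}|p_n|\asymp\sqrt N\max_{L_{1+1/N}}|\phi'| .
\]
Hence the sequence $p_n/\sqrt N$ is uniformly bounded on $\cj D$ if and only if $\phi'$ is bounded. For area measure on quasidisks, this answers the boundedness question known as Steklov's problem, see \cite{Su79}. By contrast, on the unit circle a weight bounded away from zero can have unbounded orthonormal polynomials \cite{Ra}.

\subsection{Strong asymptotics on the boundary}
Let $\tau\in\T$ and $\zeta=\psi(\tau)$. We call $\zeta$ \emph{isogonal} if $\arg\psi'$ has a finite angular limit at $\tau$. This is so whenever $L$ has a tangent at $\zeta$ \cite[Chs.~3, 4]{Po}. If $\psi'$ itself has an angular limit $\psi'(\tau)\ne0,\infty$, we call $\zeta$ a \emph{point of conformality} and put $\phi'(\zeta)=1/\psi'(\tau)$. These are the boundary points at which \eqref{carleman} makes sense.

\begin{theorem}\label{thm:local}
Let $D$ be a quasidisk, let $\zeta=\psi(\tau)$ be isogonal, and put $\delta_N=\tau\psi'((1+1/N)\tau)/N$. There are numbers $\kappa_N=\kappa_N(\zeta)$ with $|\kappa_N|\to1$ such that
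\begin{equation}\label{local}
p_n(\zeta+\delta_Nt)=\frac{\tau^N}{\sqrt N\,\delta_N}\big(\kappa_Ne^t+o(1)\big),
\end{equation}
locally uniformly for $t\in\C$. In particular, $|p_n(\zeta)|/\sqrt N\to|\phi'(\zeta)|$ at every point of conformality. If $L$ is of class $C^1$, then \eqref{local} and $|\kappa_N|\to1$ hold uniformly in $\zeta\in L$.
\end{theorem}

Away from $\zeta$ the quasicircle may be arbitrarily rough. Since $t$ ranges over $\C$, formula \eqref{local} reaches across $L$, and it shows that the distance from $\zeta$ to the zeros of $p_n$ is of larger order than $|\delta_N|$. It leaves the phase of $\kappa_N$ undetermined. Our last theorem supplies the phase.

\begin{theorem}\label{thm:ae}
If $L$ is a rectifiable quasicircle, then \eqref{carleman} holds at almost every point of $L$ with respect to arc length. More generally, if $D$ is a quasidisk and $\log\psi'$ belongs to the Hardy space $H^a(\Delta)$ for some $a>0$, then \eqref{carleman} holds at $\psi(\tau)$ for almost every $\tau\in\T$.

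If $L$ is Dini-smooth, for instance of class $C^{1,\alpha}$ for some $\alpha>0$, then \eqref{carleman} holds uniformly on $\cj\Omega$.
\end{theorem}

The first assertion is a counterpart, for Bergman polynomials, of the strong form of the nonlinear Carleson conjecture, which is false in its original setting \cite{De}. We give no rates of convergence. We do not know whether the Hardy space hypothesis can be weakened to conformality almost everywhere.

\section{From the size of $p_n$ to its phase}

From now on $D$ is a quasidisk, $\psi$ is extended quasiconformally to $\C$ as in Section~\ref{s:qc}, and $\phi=\psi^{-1}$ on $\C$. Positive constants $C$, $c$, and those implied by $\asymp$ and $O$, depend only on $D$ and on fixed parameters. We put $|\nabla f|^2=|\partial f|^2+|\db f|^2$. On $\T$, we write $m$ for normalized length and $M$ for the Hardy--Littlewood maximal operator.

\subsection{The function of the second kind}
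We work mainly with
\[
s_N(z):=\int_D\frac{\cj{p_n(\xi)}}{z-\xi}\dA(\xi),\qquad u_N:=s_N\circ\psi .
\]
By standard properties of the Cauchy transform, $s_N$ is continuous on $\C$, belongs to $W^{1,2}_{\rm loc}$, and satisfies
\begin{equation}\label{dbar}
\db s_N=\cj{p_n}\,1_D,\qquad\int_\C|\nabla s_N|^2\dA=2 .
\end{equation}
Thus $s_N$ is harmonic in $D$ and holomorphic in $\Omega$. Orthogonality means that $s_N(z)=\lambda_n^{-1}z^{-N}+\cdots$ at infinity. The functions
\[
X_N(w):=\frac{p_n(\psi(w))\psi'(w)}{\sqrt N\,w^{n}},\qquad Y_N(w):=\sqrt N\,w^Nu_N(w)
\]
are therefore holomorphic in $\Delta$, and their values at $\infty$ are positive with product $1$. Formula \eqref{carleman} says that $X_N\to1$.

The pair $(p_n,s_N)$ also underlies the $\db$-problem of Its and Takhtajan \cite{IT}, which Hedenmalm \cite{He} solved asymptotically for analytic data. We use the pair to prove an a priori estimate instead: the energy of $u_N$ cannot concentrate along $\T$ at any scale above $1/N$.

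\begin{proposition}\label{p:energy}
For $\tau\in\T$ and $\rho\ge1/N$ we have $\int_{\D(\tau,\rho)}|\nabla u_N|^2\dA\le C\rho$.
\end{proposition}

\begin{proposition}\label{p:XY}
We have $|u_N|\le C/\sqrt N$ on $\C$, and $|X_N(w)|+|Y_N(w)|\le C$ for $|w|\ge1+1/N$. Moreover,
\begin{equation}\label{product}
|X_N(v)Y_N(v)-1|\le\frac C{\sqrt{N\rho}},\qquad|v|=1+\rho,\quad\frac1N\le\rho\le1 .
\end{equation}
\end{proposition}

By the maximum principle applied to $X_NY_N-1$, there is then $R_0\ge1$ with
\begin{equation}\label{twosided}
c\le|X_N(w)|\le C,\qquad|w|\ge1+R_0/N .
\end{equation}
This follows first for large $N$, and then for all $N$ after enlarging $R_0$.

\subsection{Two comparisons}
The first comparison is between neighboring degrees.

\begin{proposition}\label{p:near}
If $N\le N'\le2N$, $R_0/N\le\rho\le1$ and $|v|=1+\rho$, then
\[
\bigg|\log\Big|\frac{X_{N'}(v)}{X_N(v)}\Big|\bigg|\le C\sqrt{\frac{N'-N}N}+\frac C{\sqrt{N\rho}} .
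\]
\end{proposition}

The second is with the disk, for which $X_N\equiv1$. Let $T\ge4$ be the constant fixed in Lemma~\ref{l:ext}. For $\tau\in\T$, $0<y<1$ and $j\ge0$, we measure the roughness of $L$ by
\begin{align*}
\beta(\tau,y)&:=y+\max\Big\{(|v|-1)\Big|\frac{\psi''(v)}{\psi'(v)}\Big|:\ |v-\tau|\le Ty,\ |v|\ge1+\frac yT\Big\},\\
B_j(\tau)&:=\int_0^1\beta(\tau,y)^2\,\frac{2^j\,dy}{(1+2^jy)^2}.
\end{align*}
By Koebe's theorem these quantities are uniformly bounded. Put
\[
H_v(w):=\frac{v+w}{v-w}.
\]

\begin{proposition}\label{p:flat}
For $2^j\le N<2^{j+1}$ there is a function $b_N$ on $\T$ with $|b_N|^2\le C\,MB_j$ such that, for $|v|=1+\rho$ and $1/N\le\rho\le1$,
\[
|X_N(v)-1|\le\Big|\int_\T H_vb_N\,dm\Big|+\Big|\int_\T b_N\,dm\Big|+\frac C{\sqrt{N\rho}} .
\]
\end{proposition}

Proposition~\ref{p:flat} controls the phase along lacunary sequences of degrees, and Proposition~\ref{p:near} lets us fill the gaps by dyadic chaining. All four propositions are proved in Section~\ref{s:proofs}.

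\section{Auxiliary estimates}

\subsection{Quasiconformal maps}\label{s:qc}
We extend $\psi$ by means of Ahlfors' Lipschitz reflection \cite[Ch.~IV]{Ah}. (Quasiconformal reflection was applied to Bergman polynomials in \cite{St13}.) The extension is $K$-quasiconformal for some $K$. It is locally Lipschitz in $1/2\le|w|<1$, where
\begin{equation}\label{ahlfors}
|\nabla\psi(w)|\le C|\psi'(1/\cj w)| .
\end{equation}

We need the following standard facts \cite[Ch.~3]{AIM}. The curve $L$ has zero area. Composition with $\psi$ or $\phi$ preserves $W^{1,2}_{\rm loc}$, and for Borel $\theta\ge0$,
\begin{equation}\label{invariance}
\int\theta|\nabla f||\nabla g|\dA\asymp\int(\theta\circ\psi)|\nabla(f\circ\psi)||\nabla(g\circ\psi)|\dA .
\end{equation}
Every $K$-quasiconformal homeomorphism $f$ of $\C$ is quasisymmetric: for bounded sets $E\subset E'$ with at least two points,
\begin{equation}\label{qs}
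c\Big(\frac{\diam E}{\diam E'}\Big)^{K}\le\frac{\diam f(E)}{\diam f(E')}\le C\Big(\frac{\diam E}{\diam E'}\Big)^{1/K},
\end{equation}
with constants depending only on $K$. Together with Koebe's theorem, this gives for $\tau\in\T$ and each fixed $A\ge1$
\begin{equation}\label{koebe}
d_N(\psi(\tau))\asymp|\psi(w)-\psi(\tau)|\asymp\frac{|\psi'(w)|}N\quad\text{if }\ |w-\tau|\le\frac AN,\ \ |w|\ge1+\frac1N .
\end{equation}

Finally, let $\tau_k\in\T$, $y_k\to0^+$, and
\begin{equation}\label{blowup}
\psi_k(t):=\frac{\psi(\tau_k(1+y_kt))-\psi(\tau_k)}{\tau_ky_k\psi'(\tau_k(1+y_k))}.
\end{equation}
Then $\psi_k(0)=0$ and $|\psi_k(1)|\asymp1$. Hence a subsequence converges locally uniformly, together with the inverses, to a homeomorphism $\psi_\infty$ of $\C$. This map is conformal in $\re t>0$, and $\psi_\infty'(1)=1$. If $\psi'_\infty$ is constant there, we call the limit \emph{flat}. A flat limit is the identity on $\re t\ge0$, so it maps the half-plane $\re t<0$ onto itself.

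\subsection{Kernels and Stokes' formula}
Let $v=(1+\rho)\tau$, with $\tau\in\T$ and $0<\rho\le1$. Define a Lipschitz function $F_v$ on $\C$ by
\[
F_v(w):=\cj{H_v(w)}\quad(|w|\le1),\qquad F_v(w):=\frac{\cj vw+1}{\cj vw-1}\quad(|w|\ge1).
\]
Direct computation gives
\begin{equation}\label{kernel}
\re F_v>0\ \text{on }\C,\quad\re F_v\ge\frac c\rho\ \text{on }\D(\tau,\rho),\quad|\nabla F_v(w)|\le\frac C{(\rho+|w-\tau|)^2}.
\end{equation}
In particular, the integral of $|\nabla F_v|$ over the circle $|w|=r$ is at most $C/(\rho+|r-1|)$. Put $P_v:=(H_v+F_v)/2$. On $\D$ this is the positive harmonic function $\re H_v$, and $P_v(0)=1$. If $G$ is holomorphic in $\Delta$ and $1<r<|v|$, then
\begin{equation}\label{residues}
\frac1{2\pi i}\int_{|w|=r}QG\,\frac{dw}w=\begin{cases}G(\infty),&Q=F_v,\\2G(v)-G(\infty),&Q=H_v,\\G(v),&Q=P_v.\end{cases}
\end{equation}
In integrals over the $z$-plane, these kernels are understood to be composed with $\phi$.

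Suppose that $g$ and $\Theta$ are continuous and of class $W^{1,2}$ inside $L_{r'}$, and holomorphic there off $\cj D$. By mollification and Stokes' theorem,
\begin{equation}\label{stokes}
\frac1{2\pi i}\int_{L_r}g\,d\Theta=\int_D(\db g\,\partial\Theta-\partial g\,\db\Theta)\dA,\qquad1<r<r'.
\end{equation}
We take $\Theta(z)=z$ unless another choice is stated.

\subsection{Functions of high frequency}
The next lemma is the key estimate. It says that a zero of high order at infinity makes $u_N$ small compared with its local energy, on both sides of $\T$.

\begin{lemma}\label{l:small}
Let $256\le R\le N$, $\rho=R/N$, $\sigma=R^{-1/4}\rho$ and $\epsilon=1/(8K)$. Write $u=u_N$ and
\[
\E^2:=\sup_{\tau\in\T}\int_{\D(\tau,\rho)}|\nabla u|^2\dA .
\]
Then
\begin{align}
|u(w)|&\le4\E|w|^{-N},&&|w|\ge1+1/N,\label{small1}\\
|u(w)|&\le C\E R^{-\epsilon},&&\big||w|-1\big|\ge\sigma,\label{small2}\\
\int_\C|\nabla F_v||u||\nabla u|\dA&\le C\E^2R^{-\epsilon}/\rho,&&|v|=1+\rho.\label{small3}
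\end{align}
\end{lemma}

\begin{proof}
The mean value inequality gives $|u'|\le N\E$ on $|w|=1+1/N$. Since $w^{N+1}u'(w)$ is holomorphic in $\Delta$,
\begin{equation}\label{uprime}
|u'(w)|\le4N\E|w|^{-N-1},\qquad|w|\ge1+1/N .
\end{equation}
Integrating from infinity proves \eqref{small1}, and hence \eqref{small2} for $|w|>1$.

Now let $1-|w|\ge\sigma$. Since $s_N$ is harmonic in $D$, we have $u(w)=\int_\T u\,d\omega$, where $\omega$ is the harmonic measure of $D$ at $\psi(w)$, transported to $\T$ by $\phi$. We claim that for arcs $I\subset J$ with length $|J|\le\sigma$,
\begin{equation}\label{hm}
\omega(I)\le C(|I|/|J|)^{1/K}\omega(J).
\end{equation}
To see this, let $\mu(\xi)=(\xi-w)/(1-\cj w\xi)$, and let $\varphi:D\to\D$ be conformal with $\varphi(\psi(w))=0$. The map $f=\varphi\circ\psi\circ\mu^{-1}$ of $\D$ onto itself fixes $0$, so it extends by reflection to a $K$-quasiconformal homeomorphism of $\C$. We have $\omega(I)=m(f(\mu(I)))$, and $|\mu'|$ varies by a factor of at most $4$ on $J$. Thus \eqref{hm} follows from \eqref{qs}.

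Among the lengths of dyadic arcs, let $\ell_0$ be the largest not exceeding $\sqrt R/N$, and $\ell_1$ the largest not exceeding $\sigma$. Then $\ell_0\le\ell_1$ and $\ell_0/\ell_1\asymp R^{-1/4}$. For a dyadic arc $I$ of length $\ell\le\ell_0$, put
\[
e_I:=\ell\sup\{|u'(r\xi)|:\xi\in I,\ \ell/2\le r-1\le\ell\}.
\]
Radial integration and \eqref{small1} give
\[
|u(\xi)|\le4\E e^{-c\sqrt R}+\sum_{I\ni\xi,\ |I|\le\ell_0}e_I,\qquad\xi\in\T .
\]
If $J$ is dyadic of length $\ell_1$, the mean value inequality gives $\sum_{I\subset J,\,|I|=\ell}e_I^2\le C\E^2$. By Cauchy--Schwarz and \eqref{hm},
\[
\sum_{I\subset J,\,|I|=\ell}\omega(I)e_I\le C\E\,(\ell/\ell_1)^{1/(2K)}\omega(J).
\]
Summing over $J$ and over $\ell\le\ell_0$, we obtain $\int|u|\,d\omega\le C\E R^{-\epsilon}$. This proves \eqref{small2}.

For \eqref{small3}, we split the plane into three parts. First, cut the annulus $||w|-1|\le\rho/2$ into equal sectors $V$ of angle between $\rho/4$ and $\rho/2$. Each lies in a disk $\D(\tau,\rho)$. For almost every $\xi\in\T$ and all $|r-1|\le\sigma$,
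\[
|u(r\xi)|^2\le2|u((1+\sigma)\xi)|^2+C\sigma\int_{1-\sigma}^{1+\sigma}|\nabla u(t\xi)|^2dt .
\]
With \eqref{small2}, this gives $\int_V|u|^2\dA\le C\E^2(\rho^2R^{-2\epsilon}+\sigma^2)\le C\E^2\rho^2R^{-2\epsilon}$. Since $\sum_V\sup_V|\nabla F_v|\le C\rho^{-2}$, Cauchy--Schwarz bounds the contribution of the annulus by $C\E^2R^{-\epsilon}/\rho$.

Second, by \eqref{small1} and \eqref{uprime}, the region $|w|>1+\rho/2$ contributes at most
\[
\frac C\rho\int_{1+\rho/2}^\infty N\E^2r^{-2N-1}dr\le C\E^2e^{-cR}/\rho .
\]

Third, let $y=1-|w|\ge\rho/2$. Then \eqref{small2} holds on $\D(w,y/2)$. Caccioppoli's inequality for the harmonic function $s_N$, transported by \eqref{invariance}, gives
\[
\int_{\D(w,y/4)}|\nabla u|^2\dA\le C\E^2R^{-2\epsilon},\qquad\int_{\D(w,y/4)}|u||\nabla u|\dA\le Cy\E^2R^{-2\epsilon}.
\]
Cover $|w|\le1-\rho/2$ by such disks with bounded overlap. For the disks at depth comparable to $y$, the suprema of $|\nabla F_v|$ add up to at most $Cy^{-2}$. Summing over dyadic $y\ge\rho/4$ gives a contribution of at most $C\E^2R^{-2\epsilon}/\rho$.
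\end{proof}

\subsection{An almost holomorphic extension of $\phi$}
The following construction is a first-order pseudoanalytic extension in the sense of Dyn'kin \cite{Dy}, modified to take values in $\D$.

\begin{lemma}\label{l:ext}
For a suitable $T\ge4$ in the definition of $\beta$, there is a Lipschitz function $\chi$ on $\cj\D$, equal to the identity on $\T$, such that
\[
|\chi(w)|\le1-y/T,\qquad|\db(\chi\circ\phi)(z)|\le C\beta(\tau,y)|\nabla\phi(z)|
\]
for almost every $w=(1-y)\tau\in\D$, where $z=\psi(w)$.
\end{lemma}

\begin{proof}
For $1/2\le|w|<1$ put $w^*=1/\cj w$ and
\[
\chi_0(w):=w^*+\frac{\psi(w)-\psi(w^*)}{\psi'(w^*)} .
\]
The fraction is $O(y)$, by \eqref{qs} and Koebe's theorem. Also,
\[
d\chi_0=\frac{dz}{\psi'(w^*)}-\frac{\psi(w)-\psi(w^*)}{\psi'(w^*)}\,\frac{\psi''(w^*)}{\psi'(w^*)}\,dw^* .
\]
In view of \eqref{ahlfors}, $\chi_0$ is Lipschitz, has the right boundary values, and satisfies the second inequality.

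We claim that for some $T$, the condition $\beta(\tau,y)\le1/T$ implies $|\chi_0(w)|\le1-y/T$. Otherwise there are counterexamples $w_k=(1-y_k)\tau_k$ with $T=k\to\infty$. Then $y_k\to0$, and the maps \eqref{blowup} satisfy $\psi_k''/\psi_k'\to0$ in $\re t>0$. Along a subsequence they have a flat limit, and
\[
\chi_0(w_k)=\tau_k\big(1+y_k(\psi_\infty(-1)+o(1))\big).
\]
Since $\re\psi_\infty(-1)<0$, this contradicts $|\chi_0(w_k)|>1-y_k/k$.

Fix such a $T$. Multiply $\chi_0$ by a Lipschitz cutoff that vanishes for $|w|\le1/2$ and equals $1$ for $|w|\ge3/4$. Let $\chi(w)$ be the point of $\cj{\D(0,1-y/T)}$ nearest to the result. Then $\chi$ is Lipschitz. On the set where $\beta\le1/T$ it equals $\chi_0$, so their differentials agree almost everywhere there. Where $\beta>1/T$, the second inequality follows from the Lipschitz bound.
\end{proof}

\section{Proofs of the main results}\label{s:proofs}

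When the degree is fixed we write $p,s,u,X,Y$ without subscripts. In the proofs of Propositions~\ref{p:energy} and \ref{p:XY} we may assume that $N$ is large.

\subsection{Proof of Proposition \ref{p:energy}}
We use the notation of Lemma~\ref{l:small}. Let $v=(1+\rho)\tau$, and let $\mathcal R$ be the integral in \eqref{small3}. Since $ps\,dz=XY\,dw/w$, formulas \eqref{residues}, \eqref{stokes} and \eqref{dbar} give
\begin{equation}\label{mass}
1=\int_DF_v|p|^2\dA+\int_D(\db F_v)\,ps\dA .
\end{equation}
As $|p|\le|\nabla s|$ in $D$, the last integral is $O(\mathcal R)$ by \eqref{invariance}. With $f=\re F_v\circ\phi$, this means that $\int_\C f|\db s|^2\dA=1+O(\mathcal R)$.

Integration by parts gives $\int_\C f\,ds\wedge d\cj s=-\int_\C s\,df\wedge d\cj s$, so that
\[
\int_\C f\,(|\partial s|^2-|\db s|^2)\dA=O(\mathcal R).
\]
Hence $\int_\C f|\nabla s|^2\dA\le2+C\mathcal R$. We apply \eqref{invariance}, \eqref{kernel} and \eqref{small3}, and take the supremum over $\tau$, to get
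\[
\E^2\le C\rho+CR^{-\epsilon}\E^2 .
\]
The number $\E$ is finite, and $C$ does not depend on $R$. So there is a constant $R_1$ such that $\E^2\le C\rho$ whenever $R_1\le R\le N$. This proves the proposition for $R_1/N\le\rho\le1$. The range $1/N\le\rho<R_1/N$ follows by monotonicity, and the range $\rho>1$ from \eqref{dbar}.\qed

\subsection{Proof of Proposition \ref{p:XY}}
Lemma~\ref{l:small} with $R=R_1$ now shows that $|Y|\le C$ for $|w|\ge1+1/N$, and that $|u|\le C/\sqrt N$ for $||w|-1|\ge R_1/N$.

\emph{The bound for $X$.} Let $g$ be a primitive of $p$ composed with $\psi$. Divide $\T$ into $N$ equal arcs $I_k$, numbered consecutively with $|k|\le N/2$ and so that a given point $\tau$ lies in $I_0$. Let $c_k$ be the mean of $g$ over the box $\{r\xi:\xi\in I_k,\ 1-1/N<r<1\}$. By \eqref{invariance} and Proposition~\ref{p:energy}, the Dirichlet integral of $g$ over each box is $O(1/N)$. The Poincar\'e and trace inequalities give
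\[
|c_{k+1}-c_k|+N\int_{I_k}|g-c_k|\,dm\le C/\sqrt N .
\]
By Jensen's inequality, the mean of $\log^+(\sqrt N|g-c_0|)$ over $I_k$ is at most $C\log(2+|k|)$.

The function $\sqrt Nw^{-N}(g(w)-c_0)$ is holomorphic in $\Delta$ and continuous on $\cj\Delta$. Seen from a point of $\D((1+1/N)\tau,1/(2N))$, the arc $I_k$ has harmonic measure $O(1/(1+k^2))$ in $\Delta$. By subharmonicity, $|g-c_0|\le C/\sqrt N$ on that disk. Cauchy's estimate gives $|g'((1+1/N)\tau)|\le C\sqrt N$. Thus $|X|\le C$ on $|w|=1+1/N$, and hence also outside this circle.

\emph{A local bound for $p$.} Let $\zeta=\psi(\tau)$, $d=d_N(\zeta)$ and $z^*=\psi((1+2/N)\tau)$. For $z=\psi((1+1/N)\xi)$ with $\xi\in\T$, put $\Lambda=1+N|\xi-\tau|$. The bound for $X$, \eqref{koebe} and \eqref{qs} give
\[
|p(z)|\le\frac C{\sqrt N\,d_N(\psi(\xi))}\le\frac{C\Lambda^K}{\sqrt N\,d},\qquad|z-z^*|\ge c\Lambda^{1/K}d .
\]
Fix an integer $k_0\ge K^2$. The maximum principle for $p(z)(z-z^*)^{-k_0}$ yields
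\begin{equation}\label{transfer}
|p(z)|\le\frac C{\sqrt N\,d}\Big(1+\frac{|z-\zeta|}d\Big)^{k_0}\qquad\text{on and inside }L_{1+1/N}.
\end{equation}

\emph{The bound for $u$.} Choose a constant $A$ such that $\psi(\D(\tau,2R_1/N))\subset\D(\zeta,Ad)$, and put $U=\D(\zeta,2Ad)$. By \eqref{qs} and Proposition~\ref{p:energy}, the Dirichlet integral of $s$ over $U$ is $O(1/N)$. Let $s^0$ be the Cauchy transform of $\cj p\,1_{D\cap U}$. By \eqref{transfer}, it is $O(N^{-1/2})$ and has Dirichlet integral $O(1/N)$. The function $s-s^0$ is holomorphic in $U$, so its oscillation on $\D(\zeta,Ad)$ is $O(N^{-1/2})$. Since $s(z^*)=O(N^{-1/2})$, we get $|u|\le C/\sqrt N$ on $\D(\tau,2R_1/N)$, and so on all of $\C$.

\emph{The product.} For $w\in\D$ put $y=1-|w|$ and $h=y+1/N$. The Dirichlet integral of $u$ over $\D(w,h/4)$ is $O(1/N)$. This follows from Proposition~\ref{p:energy} if $y\le1/N$, and from Caccioppoli's inequality otherwise. Covering $\D$ by such disks with bounded overlap, we obtain
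\begin{equation}\label{rule}
\frac1{\sqrt N}\int_\D\theta|\nabla u|\dA\le\frac CN\int_\D\frac\theta h\dA
\end{equation}
for every $\theta>0$ that varies by a bounded factor on each set $\D\cap\D(w,h/4)$. For $|v|=1+\rho$ and $1/N\le\rho\le1$ we may take $\theta=|H_v'|$. Since $\rho+y\ge\sqrt{\rho h}$,
\begin{equation}\label{error}
\frac1{\sqrt N}\int_\D|H_v'||\nabla u|\dA\le\frac CN\int_0^1\frac{dy}{(\rho+y)h}\le\frac C{\sqrt{N\rho}} .
\end{equation}
Thus \eqref{mass}, and the same computation with $H_v$ in place of $F_v$, give
\begin{align*}
1&=\int_D\cj{H_v}|p|^2\dA+O((N\rho)^{-1/2}),\\
2X(v)Y(v)-1&=\int_DH_v|p|^2\dA+O((N\rho)^{-1/2}).
\end{align*}
The two integrals are complex conjugates, and \eqref{product} follows.\qed

\subsection{Proof of Theorem \ref{thm:size}}
Part (i) is \eqref{twosided}. For (ii), let $z=\psi((1-y)\tau)$. If $y\ge1/N$, then $d_N(z)\asymp\dist(z,L)$ by \eqref{qs}, and we apply the gradient estimate to the harmonic function $s=O(N^{-1/2})$. If $y<1/N$, then $d_N(z)\asymp d_N(\psi(\tau))\ge c|z-\psi(\tau)|$, and we apply \eqref{transfer}.

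For (iii), consider the entire functions
\begin{equation}\label{family}
t\mapsto\sqrt N\,d_N(\zeta)\,p_n(\zeta+d_N(\zeta)t),\qquad\zeta\in L,\quad n\ge0 .
\end{equation}
They are locally uniformly bounded, by \eqref{transfer} inside $L_{1+1/N}$, and by \eqref{qs}, \eqref{koebe} and the bound for $X$ outside. By (i), each has modulus at least $c$ somewhere in a fixed disk, so no limit function vanishes identically. The set of $t\in\cj\D$ with $\zeta+d_N(\zeta)t\in L$ contains a continuum of diameter at least $c$. If (iii) failed, some limit function would vanish on a Hausdorff limit of such continua, which is impossible.\qed

\subsection{Proof of Theorem \ref{thm:local}}
Let $\psi_N$ be the map \eqref{blowup} at the point $\tau$ and scale $1/N$. Since $\arg\psi_N'\to0$ in $\re t>0$, all limits of $\psi_N$ are flat. If $L$ is of class $C^1$, this remains true when $\tau$ depends on $N$, because $\arg\psi'$ is then continuous on $\cj\Delta$ \cite[Thm.~3.2]{Po}. We use nothing else about $\tau$, so the argument also proves the uniform statement.

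Put
\[
\Pi_N(t):=\tau^{-N}\sqrt N\,\delta_N\,p_n(\zeta+\delta_Nt),\qquad\Sigma_N(t):=\tau^N\sqrt N\,s_N(\zeta+\delta_Nt).
\]
Then $\db\Sigma_N=\cj{\Pi_N}$ on the rescaled copy of $D$, and $\db\Sigma_N=0$ off it. For $\re t>0$,
\begin{equation}\label{rescaled}
\begin{split}
X_N(\tau(1+t/N))&=\Pi_N(\psi_N(t))\,\psi_N'(t)\,(1+t/N)^{-n},\\
Y_N(\tau(1+t/N))&=\Sigma_N(\psi_N(t))\,(1+t/N)^{N}.
\end{split}
\end{equation}
Since $|\delta_N|\asymp d_N(\zeta)$, the $\Pi_N$ are locally bounded, like the functions \eqref{family}. The $\Sigma_N$ are uniformly bounded and have locally bounded $\db$-derivatives, so they are locally equicontinuous. Pass to any subsequence along which $\psi_N$, $\Pi_N$ and $\Sigma_N$ converge, and call the last two limits $\Pi$ and $\Sigma$.

The function $\Sigma$ is bounded and continuous on $\C$. By flatness, it is holomorphic in the right half-plane and harmonic in the left one. A bounded harmonic function in a half-plane is determined by its boundary values, so $\Sigma(t)=\Sigma(-\cj t)$. Therefore
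\begin{equation}\label{reflection}
\cj{\Pi(t)}=\db\Sigma(t)=-\Sigma'(-\cj t),\qquad\re t<0 .
\end{equation}
By \eqref{rescaled} and Proposition~\ref{p:XY}, both $e^{-t}\Pi(t)$ and $e^t\Sigma(t)$ are bounded for $\re t\ge1$. By \eqref{reflection} and Cauchy's estimate, $e^{-t}\Pi(t)$ is also bounded for $\re t\le-2$. In the remaining strip it grows at most polynomially, by \eqref{transfer}. The theorems of Phragm\'en--Lindel\"of and Liouville give $\Pi(t)=\kappa e^t$ for a constant $\kappa$.

Now \eqref{reflection} gives $\Sigma(t)=\cj\kappa e^{-t}$ for $\re t>0$. By \eqref{rescaled} and \eqref{product}, we have $||\kappa|^2-1|\le Ct^{-1/2}$ for all real $t\ge1$. Hence $|\kappa|=1$. Since the subsequence was arbitrary, the theorem holds with $\kappa_N:=\Pi_N(0)$.\qed

We record two consequences. By \eqref{rescaled},
\begin{equation}\label{Xkappa}
X_N(\tau(1+t/N))-\kappa_N\to0\quad\text{locally uniformly in }\re t>0,
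\end{equation}
and this is uniform in $\tau$ if $L$ is of class $C^1$. Also, at a point of conformality, \eqref{carleman} is equivalent to $\kappa_N\to1$.

\subsection{Proof of Proposition \ref{p:near}}
Let $k=N'-N\ge1$, and let tildes mark the objects of index $N'$. We extend $\phi^{-k}$ from $\cj\Omega$ to $D$ as $\cj\phi{}^{\,k}$. Formulas \eqref{residues} and \eqref{stokes} give
\begin{align*}
\sqrt{N/N'}\,X(v)\widetilde Y(v)&=\int_DP_v\phi^k\,p\,\cj{\tilde p}\dA+\int_D\db(P_v\phi^k)\,p\,\tilde s\dA,\\
\sqrt{N'/N}\,\widetilde X(v)Y(v)&=\int_DP_v\cj\phi{}^{\,k}\,\tilde p\,\cj p\dA+\int_D\db(P_v\cj\phi{}^{\,k})\,\tilde p\,s\dA .
\end{align*}
The first integrals on the right are complex conjugates. The second ones are bounded by
\[
\frac C{\sqrt N}\int_\D\big(|H_v'|+k|w|^{k-1}P_v\big)(|\nabla u|+|\nabla\tilde u|)\dA .
\]
The term with $H_v'$ is covered by \eqref{error}. Since $k\le N$, we have $k|w|^{k-1}\le C\sqrt{k/h}$. By Harnack's inequality we may use \eqref{rule} with $\theta=P_v\sqrt{k/h}$. As $P_v$ has mean $1$ on the circles $|w|=r<1$, the remaining term is at most
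\[
\frac{C\sqrt k}N\int_0^1h^{-3/2}dy\le C\sqrt{k/N}.
\]
Put $\eta=\sqrt{k/N}+(N\rho)^{-1/2}$. We have shown that $X(v)\widetilde Y(v)$ and the conjugate of $\widetilde X(v)Y(v)$ differ by $O(\eta)$. By \eqref{product} and \eqref{twosided}, the ratio $x=X(v)/\widetilde X(v)$ satisfies $x=1/\cj x+O(\eta)$ and $|x|\asymp1$. Hence $\log|x|=O(\eta)$.\qed

\subsection{Proof of Proposition \ref{p:flat}}
Let $\Theta=\phi^N$ on $\cj\Omega$ and $\Theta=(\chi\circ\phi)^N$ on $D$, with $\chi$ from Lemma~\ref{l:ext}. We extend $\phi^{-N}$ to $D$ as $\cj\Theta$. In $\Omega$,
\[
X\frac{dw}w=\frac{\phi^{-N}p\,dz}{\sqrt N},\qquad Y\frac{dw}w=\frac{s\,d\Theta}{\sqrt N}.
\]
We integrate the first form against $H_v$ and the second against $F_v$. By \eqref{residues} and \eqref{stokes},
\begin{align*}
2X(v)-X(\infty)&=\frac1{\sqrt N}\int_DH_v\,p\,\cj{\partial\Theta}\dA+O((N\rho)^{-1/2}),\\
Y(\infty)&=\frac1{\sqrt N}\int_D\cj{H_v}\,(\cj p\,\partial\Theta-\partial s\,\db\Theta)\dA+O((N\rho)^{-1}).
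\end{align*}
The errors are the terms in which a derivative falls on the kernel. The first is bounded by \eqref{error}, since $|\Theta|\le1$ in $D$. The second is at most $C\int_\D|H_v'|e^{-cNy}\dA$, since $|u|\le C/\sqrt N$ and $|\nabla(\chi^N)|\le CNe^{-cNy}$.

Let $\nu$ be the image under $\phi$ of the measure $N^{-1/2}\,\cj{\partial s\,\db\Theta}\dA$ on $D$. Subtracting the conjugate of the second formula from the first, we get
\[
2X(v)-X(\infty)-Y(\infty)=\int_\D H_v\,d\nu+O((N\rho)^{-1/2}).
\]
The same computation with the kernel $1$ gives $X(\infty)-Y(\infty)=\nu(\D)$. Now $Y(\infty)=1/X(\infty)>0$, and $0\le x+1/x-2\le|x-1/x|$ for $x>0$. Therefore
\begin{equation}\label{Xnu}
|X(v)-1|\le\Big|\int_\D H_v\,d\nu\Big|+|\nu(\D)|+C(N\rho)^{-1/2}.
\end{equation}

It remains to move $\nu$ to the circle. By Lemma~\ref{l:ext} and \eqref{invariance},
\[
d|\nu|\le C\sqrt N\,\beta\,e^{-cNy}|\nabla u|\dA .
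\]
Divide $\T$ into $2^j$ equal arcs $I$, and let $\hat I$ be the sector of $\D$ over $I$. Proposition~\ref{p:energy} gives $\int_{\hat I}e^{-cNy}|\nabla u|^2\dA\le C/N$. By Cauchy--Schwarz,
\begin{equation}\label{sector}
\int_{\hat I}(1+Ny)\,d|\nu|\le\frac CN\Big(\frac1{m(I)}\int_IB_j\,dm\Big)^{1/2}\le\frac CN .
\end{equation}
Define $b_N:=\nu(\hat I)/m(I)$ on $I$. Then $|b_N|^2\le C\,MB_j$ and $\int b_N\,dm=\nu(\D)$. For $w\in\hat I$ and $\xi\in I$,
\[
|H_v(w)-H_v(\xi)|=\frac{2|v||w-\xi|}{|v-w||v-\xi|}\le\frac{C(y+1/N)}{\dist(v,I)^2}.
\]
By \eqref{sector}, the integrals $\int H_v\,d\nu$ and $\int H_vb_N\,dm$ differ by at most
\[
CN^{-2}\sum_I\dist(v,I)^{-2}\le C/(N\rho).
\]
Inserting this in \eqref{Xnu} completes the proof.\qed

\subsection{Proof of Theorem \ref{thm:ae}}
If $L$ is rectifiable, then $\psi'$ is a zero-free function in $H^1(\Delta)$, and $\psi$ preserves sets of zero length \cite[Ch.~6]{Po}. Then $\log|\psi'|$ has bounded $L^1$ means, and Kolmogorov's theorem gives $\log\psi'\in H^a(\Delta)$ for $a<1$. It therefore suffices to treat the Hardy space hypothesis. Under it, $\psi(\tau)$ is a point of conformality for almost every $\tau$, and we must show that $\kappa_N\to1$ almost everywhere.

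\emph{Step 1: a weight.} Put $S(\tau)=1+\int_0^1\beta(\tau,y)^2\,dy/y$, so that $\sum_jB_j\le CS$. By the mean value inequality, $S\le C(1+\mathcal A^2)$, where $\mathcal A$ is a Lusin area function of $\log\psi'$. The area function of an $H^a$ function lies in $L^a$ \cite{MZ}, so $S^{a/2}\in L^1$.

We use the following facts about Muckenhoupt weights, see \cite[Chs.~II, IV]{GR}.
\begin{itemize}
\item If $0\ne f\in L^1$, then $(Mf)^{1/2}\in A_1$.
\item If $W_1\in A_1$ and $q>1$, then $W_1^{1-q}\in A_q$. The classes $A_q$ increase with $q$.
\item If $W\in A_q$ with $q>1$, then $M$ and the conjugation operator are bounded on $L^q(W)$, and $\|g-\int g\,dm\|_{L^q(W)}\le C\|g^\#\|_{L^q(W)}$. Here $g^\#$ is the Fefferman--Stein sharp function.
\end{itemize}
As in extrapolation theory, we build a weight from the function to be controlled. Let
\[
W:=\big(M(S^{a/2})\big)^{-2/a},\qquad q:=2(1+4/a).
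\]
Then $W\in A_{q/2}$, and $0<W\le1/S$ almost everywhere. Hence the numbers $\varepsilon_j:=\int B_jW\,dm$ have a finite sum. For $2^j\le N<2^{j+1}$ put
\[
G_N(\tau):=2\sup_{r>1}\Big|\int_\T H_{r\tau}b_N\,dm\Big| .
\]
This is dominated by the maximal functions of $b_N$ and of its conjugate. Since $B_j\le C$,
\begin{equation}\label{GN}
\int G_N^qW\,dm\le C\int|b_N|^qW\,dm\le C\int(MB_j)^{q/2}W\,dm\le C\varepsilon_j .
\end{equation}
As $H_{r\tau}\to1$ for $r\to\infty$, Proposition~\ref{p:flat} gives
\begin{equation}\label{XG}
|X_N((1+\rho)\tau)-1|\le G_N(\tau)+C(N\rho)^{-1/2},\qquad1/N\le\rho\le1 .
\end{equation}

\emph{Step 2: increments.} By \eqref{twosided} we may define $\ell_N=\log X_N$ for $|w|\ge1+R_0/N$, with $\ell_N(\infty)$ real. Write $\langle z\rangle=\dist(z,2\pi\sqrt{-1}\,\mathbb Z)$. This function is subadditive and $1$-Lipschitz, and $\langle\ell_N\rangle\asymp|X_N-1|$.

Fix an integer $i_0$ with $2^{i_0}\ge2R_0$. No constant below depends on $i_0$. For a given $j$ put $r_i=1+2^{i-j}$. Let $i_0<i\le j$, let $N,N'\in[2^j,2^{j+1})$ satisfy $|N-N'|\le2^{j-i}$, and put $f=\ell_N-\ell_{N'}$. By Proposition~\ref{p:near} and the maximum principle, $|\re f|\le C2^{-i/2}$ for $|w|\ge r_{i-2}$. Schwarz's lemma gives
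\begin{equation}\label{radial}
|f(r_i\tau)-f(r_{i-1}\tau)|\le C2^{-i/2},\qquad\tau\in\T .
\end{equation}
Moreover, conjugation maps $L^\infty$ to BMO and $f(\infty)$ is real. So the $L^1$ and BMO norms of $\tau\mapsto f(r_{i-1}\tau)$ are $O(2^{-i/2})$. The same is then true of
\[
g(\tau):=\max\big\{\langle f(r_{i-1}\tau)\rangle-C_12^{-i/2},\,0\big\}.
\]
By \eqref{XG}, we can fix $C_1$ so large that $g\le C(G_N+G_{N'})$. We now have
\[
g^\#+\|g\|_{L^1}\le C\min\{2^{-i/2},Mg\}.
\]
The sharp function inequality with exponent $q'=2q+8$, followed by \eqref{GN}, gives
\[
\int g^{q'}W\,dm\le C2^{-i(q'-q)/2}\int(Mg)^qW\,dm\le C2^{-i(q'-q)/2}\varepsilon_j .
\]
By Chebyshev's inequality,
\begin{equation}\label{tail}
\int_{\{g>2^{-i/4}\}}W\,dm\le C4^{-i}\varepsilon_j .
\end{equation}

\emph{Step 3: chaining.} For $N\in[2^j,2^{j+1})$, let $N_i$ be the largest multiple of $2^{j-i}$ not exceeding $N$. Thus $N_j=N$. For given $i$ and $j$ there are at most $2^i$ different pairs $(N_i,N_{i-1})$, and Step 2 applies to each of them. The bounds \eqref{tail} are summable over these pairs and over all $i,j$. By the Borel--Cantelli lemma, for almost every $\tau$ and all sufficiently large $j$,
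\begin{equation}\label{links}
\big\langle(\ell_{N_i}-\ell_{N_{i-1}})(r_{i-1}\tau)\big\rangle\le C2^{-i/4},\qquad i_0<i\le j,\quad2^j\le N<2^{j+1}.
\end{equation}
Put $a_i=(\ell_N-\ell_{N_i})(r_i\tau)$, so that $a_j=0$. By \eqref{radial} for the pair $(N,N_i)$,
\[
a_{i-1}-a_i=(\ell_{N_i}-\ell_{N_{i-1}})(r_{i-1}\tau)+O(2^{-i/2}).
\]
Summing over $i$ and using \eqref{links}, we get $\langle a_{i_0}\rangle\le C2^{-i_0/4}$.

For each $j$ there are only $2^{i_0}$ values of $N_{i_0}$, so \eqref{GN} implies that $G_{N_{i_0}}(\tau)\to0$ almost everywhere as $N\to\infty$. With \eqref{XG}, this gives
\[
\limsup_{N\to\infty}|X_N(r_{i_0}\tau)-1|\le C2^{-i_0/4}\quad\text{for almost every }\tau .
\]
Here $r_{i_0}=1+t/N$ with $2^{i_0}\le t<2^{i_0+1}$. By \eqref{Xkappa}, we obtain $\limsup|\kappa_N-1|\le C2^{-i_0/4}$ almost everywhere. Letting $i_0\to\infty$ proves that $\kappa_N\to1$ almost everywhere.

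\emph{Step 4: Dini-smooth curves.} In this case $\psi'$ is continuous and zero-free on $\cj\Delta$ \cite[Thm.~3.5]{Po}. The modulus of continuity $\varpi$ of $\arg\psi'$ on $\T$ satisfies Dini's condition, so $\varpi(y)\log(1/y)\to0$ as $y\to0$. Differentiating the Schwarz integral of $\arg\psi'$ gives $\beta(\tau,y)\le C(\varpi(\sqrt y)+\sqrt y)$. Hence $\|B_j\|_\infty=o(j^{-2})$ and $\|b_N\|_\infty=o(1/\log N)$.

For $|v|\ge1+1/N$ we have $\int_\T|H_v|\,dm\le C\log(2N)$. Proposition~\ref{p:flat} therefore shows that
\[
\limsup_{N\to\infty}\max_{|v|=1+R/N}|X_N(v)-1|\le CR^{-1/2}\qquad\text{for every }R\ge1 .
\]
By the uniform version of \eqref{Xkappa}, $\kappa_N\to1$ uniformly on $L$. Thus $X_N\to1$ uniformly on $\T$, and by the maximum principle on $\cj\Delta$.\qed

\end{document}
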